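# Hodge–Witt duality with modulus along arbitrary closed subschemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ren and Rülling proved that de Rham–Witt forms vanishing along an effective divisor with simple normal crossing support are dual to forms whose poles are bounded by it in the sense of Abbes–Saito. We extend this duality to arbitrary closed subschemes, of any codimension and with any singularities, and we allow a singular ambient scheme. The pole side is obtained by imposing the Abbes–Saito condition on the whole Cousin complex. We also give a closed formula for this condition. In the normal crossing case we prove a duality that allows poles and zeros at the same time and contains the coherent dualities of Ren–Rülling and Krishna–Majumder.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p>0$, and let $X$ be a smooth separated $k$-scheme of finite type and pure dimension $N$. For $n\ge1$ put
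$$\mathbb D=R\mathcal Hom_{W_n\mathcal O_X}(-,W_n\Omega^N_X).$$
We write SNC for "simple normal crossing".

### 1.1. Known results

Ekedahl [Ek] proved that multiplication gives $W_n\Omega^q_X\cong\mathbb D(W_n\Omega_X^{N-q})$. Hyodo [Hy] and Nakkajima [Na] extended this to logarithmic poles along a reduced SNC divisor. Two versions with multiplicities are known.

**Ren–Rülling [RR, Theorem 1].** Let $D=\sum D_i$ be an effective divisor with SNC support, where the $D_i$ are multiples of distinct prime divisors. Let $U=X\setminus D$. Let $P$ be the blow-up of $X\times X$ in the diagonally embedded $D$, with the strict transforms of $D\times X$ and $X\times D$ removed. Let $p_1,p_2:P\to X$ be the projections. Following [AS, RS], put
$$W_n\Omega^q_{(X,D)}=\{\omega\text{ on }U:\ p_1^*\omega-p_2^*\omega\text{ extends to }P\}\qquad(q\ge1).\tag{1}$$
Then
$$W_n\Omega^q_{(X,D)}\cong\mathbb D\Big(\ker\big(W_n\Omega_X^{N-q}\to\textstyle\bigoplus_iW_n\Omega_{D_i}^{N-q}\big)\Big).\tag{2}$$
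With a separate definition of the left side, this also holds for $q=0$.

**Krishna–Majumder [KM, Theorem 1.1].** Let $X$ be proper and let $D$ be a divisor of arbitrary sign supported on an SNC divisor $E$. They use a different, logarithmic filtration. They prove that the cohomology groups of $\mathrm{fil}_DW_n\Omega^q$ and $\mathrm{fil}_{-D-E}W_n\Omega^{N-q}$ are dual.

Both theorems need a smooth ambient scheme and an SNC boundary. Ren and Rülling prove (2) by computing both sides, and they suggest that a more abstract duality lies behind it. They also point out that divisors which are neither effective nor anti-effective are missing from their theory [RR, §12].

### 1.2. Arbitrary closed subschemes

For $x\in X$ of codimension $c$, put $H^q_{n,x}=H^c_x(W_n\Omega^q_X)$. These groups form the Cousin resolution $C(W_n\Omega_X^q)$, whose term in degree $c$ is $\bigoplus_{\operatorname{codim}x=c}i_{x*}H^q_{n,x}$. If $g:T\to X$ is smooth and $y$ is a generic point of $g^{-1}(x)$, there is a pull-back $g^*:H^q_{n,x}\to H^q_{n,y}$.

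**Definition.** Let $Z\subset X$ be any closed subscheme, and let $x\in Z$.

- A *$Z$-pair* is a pair of smooth $k$-morphisms $g_1,g_2:T\to X$ such that $g_1^{-1}Z=g_2^{-1}Z$ as subschemes and $g_1=g_2$ on this subscheme.
- For $q\ge1$, a class $a\in H^q_{n,x}$ is *$Z$-invariant* if $g_1^*a=g_2^*a$ for every $Z$-pair, at every generic point of the fibre over $x$.
- A class $a\in H^0_{n,x}$ is *$Z$-invariant* if $\mathrm{pr}^*a\cdot\operatorname{dlog}s$ is $(Z\times\mathbb A^1)$-invariant. Here $s$ is the coordinate on $\mathbb A^1$, and the class is taken at the generic point of $\mathbb A^1_x\subset X\times\mathbb A^1$.

Let $C_Z(W_n\Omega^q)\subset C(W_n\Omega_X^q)$ be the sum over $x\in Z$ of the groups of $Z$-invariant classes. This definition involves no duality, and $C_X=C$.

Now let $Y\subset X$ be a closed subscheme, and let $\mathcal Z=(Z_i)$ be a finite family of closed subschemes of $Y$. Put
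$$W_n\Omega^r_{(Y,-\mathcal Z)}=\ker\Big(W_n\Omega^r_Y\to\bigoplus_iW_n\Omega^r_{Z_i}\Big),\qquad
\mathbf W_n\Omega^q_{(Y,\mathcal Z)}=\frac{C_Y(W_n\Omega^q)}{\sum_iC_{Z_i}(W_n\Omega^q)}.$$

**Theorem A.** *The $C_{Z_i}\subset C_Y$ are subcomplexes of the Cousin complex. For all $n\ge1$ and $q\ge0$, multiplication induces isomorphisms*
$$\mathbf W_n\Omega^q_{(Y,\mathcal Z)}\cong\mathbb D\big(W_n\Omega^{N-q}_{(Y,-\mathcal Z)}\big),\qquad
W_n\Omega^{N-q}_{(Y,-\mathcal Z)}\cong\mathbb D\big(\mathbf W_n\Omega^q_{(Y,\mathcal Z)}\big).$$
*If $Y$ is proper, they give perfect pairings of finitely generated $W_n(k)$-modules*
$$\mathbb H^i\big(Y,\mathbf W_n\Omega^q_{(Y,\mathcal Z)}\big)\times H^{N-i}\big(Y,W_n\Omega^{N-q}_{(Y,-\mathcal Z)}\big)\to W_n(k).$$

There is no hypothesis on $Y$ or on the $Z_i$. In particular, the theorem applies to every quasi-projective $k$-scheme and every closed subscheme of it. In the setting of (2), the complex is concentrated in degree $0$ and the theorem becomes (2). In general a complex is unavoidable, because (2) fails for every singular prime divisor (Example 5.2).

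The main step is the following local statement.

**Theorem B.** *Let $x\in Z$ and $A=\mathcal O_{X,x}$, and let $I\subset A$ be the ideal of $Z$. Put $J_n=\ker(W_n\Omega^*_A\to W_n\Omega^*_{A/I})$. For $a\in H^q_{n,x}$ the following are equivalent.*

*(a) $a$ is $Z$-invariant.*

*(b) $a\cdot J_n^{N-q}=0$.*

*(c) $[f]F^ja=0$ and $[f]F^jda=0$ for $0\le j<n$ and all $f$ in a set of generators of $I$.*

Condition (c) is a Witt analogue of K. Saito's definition of logarithmic forms [Sa]. Condition (b) is analogous to the definition of regular differential forms by Barlet [Ba] and Kersken [Ke].

**Corollary C.** *Let $D$ be any effective Cartier divisor on $X$, with local equation $f$. Let $\mathcal Z$ be $(D)$, or any decomposition of $D$ into effective divisors without common components. Then*
$$\mathcal H^0\big(\mathbf W_n\Omega^q_{(X,\mathcal Z)}\big)=\{\omega\text{ on }U:\ [f]F^j\omega\text{ and }[f]F^jd\omega\text{ are regular for }0\le j<n\}.\tag{3}$$
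*For $q\ge1$ this sheaf equals (1). It also equals the sheaf $\underline\omega^{\mathbf{CI}}W_n\Omega^q_{(X,D)}$ of forms with modulus $D$ in the sense of reciprocity sheaves.*

For SNC support, the equality of (1) with $\underline\omega^{\mathbf{CI}}W_n\Omega^q_{(X,D)}$ is [RR, Theorem 2]. For arbitrary $D$, the latter sheaf was computed in [RS] when $n=1$ and $q=N$.

### 1.3. Poles and zeros together

Let $X$ be connected and let $E=\sum E_i$ be an SNC divisor. Let $\mathcal O_i$ be the local ring at the generic point of $E_i$, with uniformizer $t_i$ and valuation $\operatorname{ord}_i$. Consider the following graded submodules of $W_n\Omega^*_{k(X)}$.

- For $m\ge0$, let $\mathsf Z(m)=\ker(W_n\Omega^*_{\mathcal O_i}\to W_n\Omega^*_{\mathcal O_i/t_i^m})$.
- For $m\ge0$, let $\mathsf P(m)$ be the module given by (3) with $f=t_i^m$.
- For $m\in\mathbb Z$, let $\mathsf L(m)=\Phi\cdot W_n\Omega^*_{\mathcal O_i}(\log)+d\Phi\cdot W_n\Omega^*_{\mathcal O_i}(\log)$. Here $\Phi$ consists of the Witt vectors $(a_0,\dots,a_{n-1})$ with $p^{n-1-j}\operatorname{ord}_i(a_j)\ge-m$ for all $j$.

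Call a module *admissible* if it is obtained from these by finite sums and intersections. For such a module $B$ put
$$(B^\perp)^q=\{\omega\in W_n\Omega^q_{k(X)}:\ \omega\cdot B^{N-q}\subset W_n\Omega^N_{\mathcal O_i}\}.$$
Given one admissible $B_i$ for each $i$, let $\mathcal M(B)$ be the sheaf of forms that are regular off $E$ and lie in $B_i$ along each $E_i$.

**Theorem D.** *The operation $\perp$ exchanges $\mathsf Z(m)$ with $\mathsf P(m)$, $\mathsf L(m)$ with $\mathsf L(-m-1)$, and sums with intersections. Every $\mathcal M(B)^q$ is coherent and maximal Cohen–Macaulay, and multiplication induces*
$$\mathcal M(B^\perp)^q\cong\mathbb D\big(\mathcal M(B)^{N-q}\big).$$

In particular, let $D=\sum m_iE_i$ with $m_i\in\mathbb Z$. Define $W_n\Omega^*_{(X,D)}$ by taking $B_i=\mathsf P(m_i)$ if $m_i\ge0$ and $B_i=\mathsf Z(-m_i)$ otherwise. These sheaves are stable under $F,V,R,d$, because vanishing and invariance are preserved by these operators. Theorem D gives
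$$W_n\Omega^q_{(X,D)}\cong\mathbb D\big(W_n\Omega^{N-q}_{(X,-D)}\big)\quad\text{for every divisor }D\text{ with SNC support.}$$
The choice $B_i=\mathsf L(m_i)$ for all $i$ gives [KM, Theorem 1.1]; see Remark 6.1.

The proofs of Theorems A, B and D do not use the main results of [RR] or [KM]. The last assertion of Corollary C uses [RR, Theorem 5.4].

## 2. Preliminaries

We write $\operatorname{dlog}u=[u]^{-1}d[u]$. We use the following standard facts.

**(P1)** One has $V(F\alpha\cdot\beta)=\alpha V\beta$, $VF=p$, $Vd=pdV$ and $Fd[f]=[f]^{p-1}d[f]$. The kernel of $W_n\Omega^*_X\to\Omega^*_X$ is $VW_{n-1}\Omega^*_X+dVW_{n-1}\Omega^*_X$ [Il, I]. For any ideal $I\subset A$, the map $W_n\Omega^*_A\to W_n\Omega^*_{A/I}$ is onto, and its kernel is the differential graded ideal generated by $W_n(I)$. See [RR, 8.3] and the reference there.

**(P2)** Let $A\to B$ be essentially étale. Then $W_nA\to W_nB$ is flat, $W_n\Omega^*_B=W_nB\otimes W_n\Omega^*_A$, and $W_n(IB)=W_n(I)W_nB$. The group $W_nB$ is generated by $F(W_{n+1}B)\cdot W_nA$. See [Il, 0.1.5.8, I.1.14] and [LZ, Appendix]. Consequently an étale pull-back $H^q_{n,x}\to H^q_{n,y}$ is injective, and it becomes bijective after extension of scalars.

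**(P3)** The sheaf $W_n\Omega^q_X$ is a successive extension of locally free $\mathcal O_X$-modules [Il, I.3.9]. So regularity of a form can be tested in codimension one. If $S$ is closed of pure codimension $c$, then $H^c_S(X,W_n\Omega^q)$ injects into the sum of the $H^q_{n,y}$ over the generic points $y$ of $S$.

The map $\underline p:W_n\Omega^N_X\to W_{n+1}\Omega^N_X$ ("lift and multiply by $p$") is injective, and $F^n$ identifies its cokernel with $\Omega^N_X$ [Il, I.3.4], [Ek, Lemma 0.6]. Hence $\underline p$ is injective on $H^N_{n,x}$.

**(P4)** Ekedahl proved that $W_n\Omega^N_X[N]\cong\pi^!W_n(k)$ for $\pi:W_nX\to\operatorname{Spec}W_n(k)$, and that $W_n\Omega_X^q\cong\mathbb D(W_n\Omega_X^{N-q})$ [Ek, I.4.1, II.2.2]. Thus $H^N_{n,x}$ is an injective hull of the residue field of $W_n\mathcal O_{X,x}$, and $\mathcal K=C(W_n\Omega_X^N)$ is an injective resolution. Taking local cohomology at $x$ shows that multiplication gives
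$$H^q_{n,x}\cong\operatorname{Hom}\big(W_n\Omega^{N-q}_{X,x},H^N_{n,x}\big).\tag{4}$$
By functoriality, these maps form an isomorphism of complexes $C(W_n\Omega_X^q)\cong\mathcal Hom(W_n\Omega_X^{N-q},\mathcal K)$.

**(P5)** The complex $W_n\Omega^*_{A[s]}$ is graded by weights in $\mathbb Z[1/p]$, and $V^i[cs^m]$ has weight $m/p^i$ for $c\in A$. The differential and multiplication by $W_n\Omega^*_A$ preserve weights. The part of weight one is the free $W_n\Omega^*_A$-module on $[s]$ and $d[s]$. See [HM, Theorem B], and [Co, Theorem 4.3] for $p=2$.

**(P6)** Let $t_1,\dots,t_c$ be regular parameters at $x$. The Čech class $\operatorname{cl}_n(x)\in H^c_{n,x}$ of $\operatorname{dlog}t_1\cdots\operatorname{dlog}t_c$ does not depend on the parameters. Up to a universal sign it is the cycle class of $x$; see [Gr, II.4] and [CR, §2.4].

Until the end of §4 we use the notation of Theorem B, and $\mathfrak m$ is the maximal ideal of $A$. Call units $u_1,\dots,u_r$ *independent* if their differentials are linearly independent in $\Omega^1_A\otimes k(x)$. The differentials of units span this space, so independent units can be completed to étale coordinates $u_1,\dots,u_N\in A^\times$.

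**Lemma 2.1.**

*(i) $J_n=J'+dJ'$, where $J'=\sum_{j,f}V^j([f]W_{n-j}\Omega_A^*)$ and $f$ runs through any set of generators of $I$.*

*(ii) $J_n^r=S_n^r+dS_n^{r-1}$, where $S_n^r$ is the subgroup generated by the elements*
$$V^j([f]\operatorname{dlog}u_1\cdots\operatorname{dlog}u_r),\qquad f\in I,\ u_i\in A^\times.$$
*For $r\le N$, the elements with $u_1,\dots,u_r$ independent already generate $S_n^r$.*

*Proof.* (i) By induction along the $V$-filtration, $W_n(I)$ is additively generated by the $V^j[gf]$ with $g\in A$ and $f$ among the generators. Now apply (P1) and the Leibniz rule.

(ii) Put $\Sigma_n=S_n+dS_n\subset J_n$. These groups are stable under $d$ and $V$. By (i) it suffices to prove $[f]W_n\Omega^*_A\subset\Sigma_n$ for $f\in I$. We use induction on $n$.

By (P1), $W_n\Omega_A^*$ is additively generated by the $V^i\beta$ with $i\ge0$ and the $dV^i\beta$ with $i\ge1$, where $\beta=[g]\operatorname{dlog}u_1\cdots\operatorname{dlog}u_r$. We have $[f]V^i\beta=V^i([f^{p^i}]\beta)\in S_n$. For $i\ge1$,
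$$[f]\,dV^i\beta=d([f]V^i\beta)-V^i\big([f]^{p^i-1}d[f]\,\beta\big).$$
The last term lies in $V^i\Sigma_{n-i}$ by induction.

Finally, suppose that $u_1,\dots,u_{i-1}$ are independent and that $u_1,\dots,u_i$ are not. Choose a unit $v$ independent of $u_1,\dots,u_{i-1}$. Then $u_iv$ is also independent of them, and $\operatorname{dlog}u_i=\operatorname{dlog}(u_iv)-\operatorname{dlog}v$. Induction on $i$ proves the last assertion. ∎

**Lemma 2.2.** *Condition (c) implies $a\cdot J_n=0$.*

*Proof.* We have $a\cdot V^j([f]\beta)=V^j([f]F^ja\cdot\beta)=0$. So $aJ'=0$, and in the same way $da\cdot J'=0$. The Leibniz rule gives $a\cdot dJ'=0$. ∎

Choose units $v_1,\dots,v_{N-c}$ lifting a separating transcendence basis of $k(x)/k$, and put
$$\gamma_n=\operatorname{cl}_n(x)\operatorname{dlog}v_1\cdots\operatorname{dlog}v_{N-c}\in H^N_{n,x}.$$
We have $F\operatorname{cl}_{n+1}(x)=\operatorname{cl}_n(x)$, $d\operatorname{cl}_n(x)=0$ and $[t_i]\operatorname{cl}_n(x)=0$. Lemma 2.2 for the ideal $\mathfrak m$ therefore gives
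$$\operatorname{cl}_n(x)\cdot\ker\big(W_n\Omega_A^*\to W_n\Omega^*_{k(x)}\big)=0.\tag{5}$$

**Lemma 2.3.** *The class $\gamma_n$ has order $p^n$. For $j\ge0$, the map $V^j:H^N_{n,x}\to H^N_{n+j,x}$ kills no nonzero $W_nA$-submodule.*

*Proof.* The $dt_i$ and $dv_l$ form a basis of $\Omega_A^1$, so $\gamma_1\ne0$. By (P3), $p^{n-1}\gamma_n=\underline p^{\,n-1}\gamma_1\ne0$.

This element is killed by $VW_{n-1}A$, and by $W_n(\mathfrak m)$ because of (5). It therefore generates the socle of the injective hull $H^N_{n,x}$, and so it lies in every nonzero submodule. Finally,
$$V^j(p^{n-1}\gamma_n)=p^{n-1}V^jF^j\gamma_{n+j}=p^{n+j-1}\gamma_{n+j}\ne0.\qquad∎$$

**Proof of (b) ⇔ (c).** One direction is Lemma 2.2. Assume (b). Since $J_n$ is an ideal, (4) gives $aJ_n=0$ in all degrees. Since $dJ_n\subset J_n$, also $da\cdot J_n=0$.

For $f\in I$ and $\beta\in W_{n-j}\Omega_A^{N-q}$ we get
$$V^j([f]F^ja\cdot\beta)=a\cdot V^j([f]\beta)=0.$$
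By Lemma 2.3 the submodule $[f]F^ja\cdot W_{n-j}\Omega_A^{N-q}$ is zero. By (4), $[f]F^ja=0$. The same argument applies to $da$. ∎

## 3. Classes killed by the ideal are invariant

We first treat top forms and étale pairs. The two pull-backs differ by a scalar, and compatibility with $V$ and $\underline p$ forces that scalar to be an integer.

**Proposition 3.1.** *Let $h_1,h_2:T\to X$ be a $Z$-pair of étale maps, and let $y\in T$ lie over $x$. If $b\in H^N_{n,x}$ is killed by $W_n(I)$, then $h_1^*b=h_2^*b$ in $H^N_{n,y}$.*

*Proof.* Put $B=\mathcal O_{T,y}$. We use only that $h_1^*I$ and $h_2^*I$ generate the same ideal $I'\subset B$, and that $h_1^*$ and $h_2^*$ induce the same map $A/I\to B/I'$. These conditions persist if $I$ is replaced by $I+\mathfrak m^e$.

Some powers $[t_i]^l$ kill $b$, and $V^j[gt_i^{p^nl}]=[t_i]^{p^{n-j}l}V^j[g]$. So $W_n(I+\mathfrak m^e)$ kills $b$ for large $e$. We may thus assume that $\bar A=A/I$ and $\bar B=B/I'$ are Artinian.

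For every $m$, let $E_m\subset H^N_{m,x}$ be the submodule killed by $W_m(I)$. Let $E'_m\subset H^N_{m,y}$ be the submodule killed by $W_m(I')$. By (P2), $h_1^*$ and $h_2^*$ induce two isomorphisms
$$W_m\bar B\otimes_{W_m\bar A}E_m\longrightarrow E'_m$$
with the same source. The target is the injective hull of the residue field of the Artinian ring $W_m\bar B$, so its endomorphisms are scalars. Hence there is a unique $\lambda_m\in W_m\bar B$ with $h_2^*=\lambda_mh_1^*$ on $E_m$.

Both $\underline p$ and $V$ map $E_n$ to $E_{n+1}$, and both commute with pull-back. For $z\in E_n$ this gives
$$\underline p\big((\lambda_n-R\lambda_{n+1})h_1^*z\big)=0,\qquad V\big((\lambda_n-F\lambda_{n+1})h_1^*z\big)=0.$$
The first equation gives $\lambda_n=R\lambda_{n+1}$.

Multiply the second equation by $\mu\in W_{n+1}B$. By (P2), the elements $F(\mu)h_1^*z$ generate $E'_n$ additively. So $V$ kills the submodule $(\lambda_n-F\lambda_{n+1})E'_n$. By Lemma 2.3, $\lambda_n=F\lambda_{n+1}$.

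Every Witt component of $\lambda_n$ therefore equals its own $p$-th power. As $\bar B$ is local, $\lambda_n\in W_n(\mathbb F_p)=\mathbb Z/p^n$.

By (5), $\gamma_n\in E_n$. By (P6), both maps send $\operatorname{cl}_n(x)$ to $\operatorname{cl}_n(y)$. The two pull-backs of $\operatorname{dlog}v_1\cdots\operatorname{dlog}v_{N-c}$ have the same image in $W_n\Omega^*_{k(y)}$. So (5), applied at $y$, gives $h_1^*\gamma_n=h_2^*\gamma_n$. This class has order $p^n$, and hence $\lambda_n=1$. ∎

**Proof of (c) ⇒ (a) for $q\ge1$.** Condition (c) is preserved by smooth pull-back.

First let $(h_1,h_2)$ be an étale $Z$-pair, and let $\theta\in W_n\Omega_A^{N-q}$. The form $h_1^*\theta-h_2^*\theta$ vanishes on $h_1^{-1}Z$, so it kills $h_2^*a$ by Lemma 2.2. Also $W_n(I)$ kills $a\theta$. Proposition 3.1 gives
$$h_2^*a\cdot h_1^*\theta=h_2^*(a\theta)=h_1^*(a\theta)=h_1^*a\cdot h_1^*\theta.$$
The forms $h_1^*\theta$ generate the module $W_n\Omega^{N-q}_{T,y}$. By (4), $h_1^*a=h_2^*a$.

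Now let $(g_1,g_2)$ be any $Z$-pair, of relative dimension $m$ at a generic point $y$ of the fibre over $x$. There are $s_1,\dots,s_m\in\mathcal O_{T,y}$ whose differentials span a common complement to the two subspaces $g_i^*\Omega^1_X\otimes k(y)$ of $\Omega^1_T\otimes k(y)$. Indeed, they can be chosen one at a time, because the differentials of functions form a spanning subgroup and no group is a union of two proper subgroups.

Near $y$, the maps $h_i=(g_i,s_1,\dots,s_m)$ form an étale $(Z\times\mathbb A^m)$-pair. The étale case, applied to $\mathrm{pr}^*a$ on $X\times\mathbb A^m$, gives $g_1^*a=g_2^*a$. ∎

## 4. Invariant classes are killed by the ideal

Let $x'$ be the generic point of $\mathbb A^1_x\subset X\times\mathbb A^1$.

**Lemma 4.1.** *Let $b\in H^q_{n,x}$ and $u,f\in A$. If $\mathrm{pr}^*b\cdot d[u+sf]=0$ in $H^{q+1}_{n,x'}$, then $[f]b=0$.*

*Proof.* By (P3), the equation already holds in $H^c_{\mathfrak m}(W_n\Omega^{q+1}_{A[s]})$. Let $\ell:W_n\Omega^{*}_{A[s]}\to W_n\Omega^{*-1}_A$ take the coefficient of $d[s]$ in the part of weight one. By (P5), $\ell$ is left $W_n\Omega^*_A$-linear.

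The $i$-th Witt component of $[u+sf]-[sf]$ is a universal homogeneous polynomial of degree $p^i$ in $u$ and $sf$, and it is divisible by $u$. So its degree in $s$ is less than $p^i$. The Witt vectors with this property form a subgroup, generated by the $V^i[cs^m]$ with $m<p^i$. These have weight less than one.

Therefore $\ell(d[u+sf])=\ell(d[sf])=[f]$. Applying $H^c_{\mathfrak m}(\ell)$ to the equation gives $[f]b=0$. ∎

**Lemma 4.2.** *Let $1\le q\le N$ and $r=N-q$. If $a\in H^q_{n,x}$ is $Z$-invariant, then*
$$a\cdot[f]\operatorname{dlog}u_1\cdots\operatorname{dlog}u_r=0$$
*for all $f\in I$ and all independent units $u_1,\dots,u_r$.*

*Proof.* Complete the units to étale coordinates $u=(u_1,\dots,u_N)$. Shrink $X$ around $x$ so that $u:X\to\mathbb A^N$ is étale and $f$ is a section of the ideal of $Z$. Define
$$T=\{(x_1,s,x_2)\in X\times\mathbb A^1\times X:\ u(x_2)=u(x_1)+(0,\dots,0,sf(x_1))\},$$
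with projections $g_1,g_2$ to $X$. The map $(g_1,s):T\to X\times\mathbb A^1$ is étale. Let $\tau$ be the image of $x$ under the section $z\mapsto(z,0,z)$.

We claim that $(g_1,g_2)$ is a $Z$-pair near $\tau$. Since $T$ is smooth and $g_2$ has a section through $\tau$, the map $g_2$ is smooth at $\tau$. The diagonal of $X$ is locally cut out by $u(x_2)-u(x_1)$. So in $\mathcal O_{T,\tau}$ we have
$$g_2^*h-g_1^*h\in(s\,g_1^*f)\qquad\text{for all }h\in A.$$
Let $I_i$ be the ideal generated by $g_i^*I$. Then $I_2\subset I_1\subset I_2+sI_1$, so $I_1=I_2$ by Nakayama's lemma. Also $g_1^*\equiv g_2^*$ modulo $I_1$. This proves the claim.

By flatness, $\tau$ has a generization $y$ lying over $x'$. Put $b=a\operatorname{dlog}u_1\cdots\operatorname{dlog}u_r\in H^N_{n,x}$. Since $r<N$, we have $g_1^*u_i=g_2^*u_i$ for $i\le r$. Invariance of $a$ gives $g_1^*b=g_2^*b$ at $y$.

We have $b\,d[u_N]=0$ because $W_n\Omega_X^{N+1}=0$. Hence
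$$0=g_2^*(b\,d[u_N])=(g_1,s)^*\big(\mathrm{pr}^*b\cdot d[u_N+sf]\big).$$
Étale pull-back is injective, so Lemma 4.1 gives $[f]b=0$. ∎

**Proof of (a) ⇒ (b) for $q\ge1$.** We may assume $q\le N$. Put $r=N-q$. The classes $F^ja$ and $F^jda$ are $Z$-invariant. Lemmas 2.1(ii) and 4.2, together with the projection formula, give
$$a\cdot S^r_n=0,\qquad da\cdot S_n^{r-1}=0.$$
By Lemma 2.1(ii), every element of the submodule $aJ_n^r\subset H^N_{n,x}$ is therefore of the form $a\,d\beta=\pm d(a\beta)$ with $\beta\in S_n^{r-1}$.

On level $n$ we have $V^nd=p^ndV^n=0$. So $V^n$ kills $aJ_n^r$, and Lemma 2.3 gives $aJ_n^r=0$. ∎

**The case $q=0$.** Apply the case $q=1$ on $X\times\mathbb A^1$. It shows that $a$ is $Z$-invariant if and only if
$$\mathrm{pr}^*([f]F^ja)\operatorname{dlog}s=0=\mathrm{pr}^*([f]F^jda)\operatorname{dlog}s$$
for all $j$ and all generators $f$. Lemma 4.1, applied to the pair $(0,1)$ in place of $(u,f)$, shows that this is equivalent to (c). Theorem B is proved. ∎

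## 5. Proofs of Theorem A and Corollary C

**Proof of Theorem A.** For any closed subscheme $Z$, Theorem B and (4) identify
$$C_Z(W_n\Omega^q)=\mathcal Hom\big(W_n\Omega_Z^{N-q},\mathcal K\big)\ \subset\ \mathcal Hom\big(W_n\Omega_X^{N-q},\mathcal K\big).$$
So $C_Z$ is a subcomplex of $W_n\mathcal O_X$-modules, and $C_{Z_i}\subset C_Y$. The terms of $\mathcal K$ are injective. Applying $\mathcal Hom(-,\mathcal K)$ to
$$0\to W_n\Omega^{N-q}_{(Y,-\mathcal Z)}\to W_n\Omega^{N-q}_Y\to\bigoplus_iW_n\Omega^{N-q}_{Z_i}$$
therefore gives an exact sequence of complexes
$$\bigoplus_iC_{Z_i}(W_n\Omega^q)\to C_Y(W_n\Omega^q)\to\mathcal Hom\big(W_n\Omega^{N-q}_{(Y,-\mathcal Z)},\mathcal K\big)\to0.$$
This is the first isomorphism. The second follows by biduality, since $W_n\Omega^{N-q}_{(Y,-\mathcal Z)}$ is coherent. The last statement is Grothendieck duality for $W_nY\to\operatorname{Spec}W_n(k)$, together with (P4) and the self-injectivity of $W_n(k)$. ∎

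Now let $D$ be any effective Cartier divisor, and define $P$ as in §1.1. It is the open part of the blow-up on which both $p_i^*D$ equal the exceptional divisor.

**Lemma 5.1.** *The pair $(p_1,p_2)$ is a $D$-pair. For $q\ge1$, $D$-invariance can be tested on this pair alone.*

*Proof.* Off the exceptional divisor, $P$ is $U\times U$. Near the diagonal, the centre of the blow-up is cut out by the regular sequence $f(x_1),\,u(x_2)-u(x_1)$, where $u$ is a system of étale coordinates. So there $P$ is open in
$$\{u(x_2)=u(x_1)+f(x_1)s\}\subset X\times\mathbb A^N\times X,$$
which is étale over $X\times\mathbb A^N$ (compare [RS, 2.2]). Hence $p_1$ is smooth, and so is $p_2$ by symmetry. The two maps agree on the exceptional divisor.

By the universal property of the blow-up, every $D$-pair has the form $(p_1\psi,p_2\psi)$ for some $\psi:T\to P$. Suppose that $p_1^*a=p_2^*a$. After shrinking $X$, the class $a$ comes from $\tilde a\in H^c_S(X,W_n\Omega^q)$, where $S=\overline{\{x\}}$. By (P3), $p_1^*\tilde a=p_2^*\tilde a$ in cohomology with support in $p_1^{-1}S=p_2^{-1}S$. This equality can be pulled back along any $\psi$. ∎

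**Proof of Corollary C.** The sheaf $\mathcal H^0$ consists of the forms on $U$ whose polar parts at the generic points of $D$ are $D$-invariant. Theorem B and (P3) identify it with (3). For $q\ge1$, Lemma 5.1 and (P3), applied on $P$, identify it with (1).

For the last assertion we use two statements from [RR, 5.2 and Theorem 5.4], both for $q\ge1$.

1. For SNC support, $\underline\omega^{\mathbf{CI}}W_n\Omega^q_{(X,D)}$ equals (1). Its henselian stalk at a component of multiplicity $m$ is $\mathrm{Fil}^p_mW_n\Omega^q_L$, where $L$ is the henselian local field of that component.
2. For any $D$, choose a compactification $(\bar X,\bar D+X_\infty)$ of $(X,D)$, with $\bar D$ and $X_\infty$ Cartier. A form $\omega$ has modulus $D$ if there is an $M$ such that $\rho^*\omega\in\mathrm{Fil}^p_{v_L(\bar D+MX_\infty)}W_n\Omega^q_L$ for all $\rho:\operatorname{Spec}L\to U$. Here $L$ runs through the henselian discrete valuation fields of geometric type.

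A form with modulus $D$ satisfies (3) in codimension one by statement 1, and hence everywhere.

Conversely, let $\omega$ satisfy (3). Cover $\bar X$ by finitely many affine opens on which $\bar D=(f)$ and $X_\infty=(h)$. By quasi-coherence, for large $M$ all the forms $[h^Mf]F^j\omega$ and $[h^Mf]F^jd\omega$ extend to these opens.

Each $\rho$ extends to a map from $\operatorname{Spec}\mathcal O_L$ to one of the opens. So $\rho^*\omega$ satisfies (3) for the element $\rho^*(h^Mf)$. Spread out to a smooth model of $\mathcal O_L$. The equality of (3) and (1), together with statement 1, gives the condition in statement 2. ∎

**Example 5.2.** Let $D=(f)$ be a prime divisor. By Theorem A,
$$\mathcal H^1\big(\mathbf W_1\Omega^{N-1}_{(X,D)}\big)\cong\mathcal Ext^2_{\mathcal O_X}(\Omega^1_D,\Omega_X^N).$$
The sequence $0\to\mathcal O_D\xrightarrow{df}\Omega^1_X|_D\to\Omega^1_D\to0$ identifies this locally with $\mathcal O_X/(f,\partial_1f,\dots,\partial_Nf)$. It is nonzero exactly on the singular locus of $D$. So when $D$ is singular, the right side of (2) is not a sheaf for $n=1$ and $q=N-1$.

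## 6. Proof of Theorem D

The idea is to find, in each weight of Deligne's description of the de Rham–Witt complex, one basis that diagonalizes all the boundary conditions.

**Step 1: reductions.** The equality $\mathsf Z(m)^\perp=\mathsf P(m)$ is Theorem B for $m\ge1$, and it is (4) for $m=0$. Ekedahl duality on $X\setminus E$ and (P3) give
$$\mathcal Hom\big(\mathcal M(B)^{N-q},W_n\Omega^N_X\big)=\mathcal M(B^\perp)^q.$$
The higher $\mathcal Ext$ sheaves vanish if $\mathcal M(B)$ is maximal Cohen–Macaulay (MCM).

An MCM sheaf is determined by its stalks in codimension at most one. So it suffices to construct locally a coherent MCM sheaf of forms with the prescribed stalks, and to verify the assertions about $\perp$.

The modules $\mathsf Z(m)$ and $\mathsf L(m)$ commute with étale base change, by (P2) and the Leibniz rule. So do sums, intersections and $\perp$. We may thus assume that $X=\mathbb A^N$ and $E_i=\{t_i=0\}$. On any coordinate hyperplane not belonging to $E$ we impose $\mathsf Z(0)$.

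**Step 2: weights.** Put
$$G=W_n\Omega^*_{k[t_1^{\pm1},\dots,t_N^{\pm1}]},\qquad A_i=k[t_i,\ t_l^{\pm1}:l\ne i].$$
We recall Deligne's description [Il, I.2]. Let $W=W(k)$, and let $\Lambda$ be the exterior $W$-algebra on the $e_l=\operatorname{dlog}t_l$. Let $\Lambda^{(i)}$ be the subalgebra omitting $e_i$. Identify $w\in\mathbb Z[1/p]^N$ with $\sum w_le_l$, and let $u=u(w)\ge0$ be minimal such that $p^uw$ is integral. Put
$$\Lambda_w=\{\xi\in\Lambda:w\wedge\xi\in\Lambda\},\qquad \mathrm{Fil}^j_w=p^j\big(\Lambda_{p^jw}+w\wedge\Lambda_{p^jw}\big).$$
Then $G=\bigoplus_wG_w$ with $G_w=t^w\cdot(\Lambda_w/\mathrm{Fil}^n_w)$. The differential is $w\wedge$. Up to a Frobenius twist on $W$, the map $V$ divides weights by $p$ and multiplies coefficients by $p$. In weight $w$, the subcomplex $W_n\Omega^*_{A_i}$ is the image of
$$\Lambda_w\ \text{ if }w_i>0,\qquad \Lambda_w\cap\Lambda^{(i)}\ \text{ if }w_i=0,\qquad 0\ \text{ if }w_i<0.\tag{6}$$

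We choose an *adapted basis* of $\Lambda^1$ for each $w$.

- If $w\in p\mathbb Z^N$, take $e_1,\dots,e_N$. Here $\Lambda_w=\Lambda$.
- Otherwise let $a$ be the least index for which $v_p(w_a)$ is minimal, so that $v_p(w_a)=-u$. Replace $e_a$ by $\epsilon=w/w_a$. Here $\Lambda_w=p^u\Lambda^{(a)}\oplus\epsilon\Lambda^{(a)}$.

In both cases $\mathrm{Fil}^j_w=p^{\max(j-u,0)}\Lambda_w$. So $G_w=0$ for $u\ge n$. For $u<n$, the module $G_w$ is free over $W/p^{n-u}$. It has a basis $(g_Q)$, indexed by the subsets $Q\subset\{1,\dots,N\}$, which consists of the monomials in the adapted basis, scaled by $p^u$ as indicated.

Call a submodule *monomial* if it is spanned by multiples of these monomials. In the second case, $w\wedge$ takes monomial submodules to monomial submodules.

The adapted bases for $w$ and $-w$ coincide. In complementary degrees, $g_Qg_{Q'}=\pm p^ue_1\cdots e_N$ if $Q'$ is the complement of $Q$, and $g_Qg_{Q'}=0$ otherwise. Hence
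$$G^q_w\times G^{N-q}_{-w}\to G_0^N=W/p^n\tag{7}$$
is a perfect pairing, and annihilators of monomial submodules are monomial.

**Step 3: admissible modules are monomial.** Call $H\subset G$ an *$i$-lattice* if it is a $W_nA_i$-submodule, graded by degree and weight, with $H_w=G_w$ for $w_i\gg0$ and $H_w=0$ for $w_i\ll0$. Call it monomial if all the $H_w$ are. We show that every admissible $B_i$ is the localization of a monomial $i$-lattice. This property is preserved by sums and intersections.

*The operation $\perp$.* Define $H^\perp\subset G$ using $W_n\Omega^N_{A_i}=\bigoplus_{v_i>0}G_v^N$. This commutes with localization. We claim that $(H^\perp)_w$ is the annihilator of $H_{-w}$ under (7).

One inclusion holds because $W_n\Omega^N_{A_i}$ has no part of weight $0$. Conversely, suppose that $\omega\in G_w$ has a nonzero product with a homogeneous $h\in H$, lying in $G^N_v$ with $v_i\le0$. The element $p^{u(v)}t^{-v}$ lies in $W_nA_i$, and multiplication by it embeds $G_v^N$ in $G_0^N$. So $\omega$ pairs nontrivially with $H_{-w}$. This proves the claim.

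It follows that $\perp$ preserves monomial $i$-lattices, is an involution, and exchanges sums and intersections.

*The module $\mathsf L(m)$.* Over $A_i$ it equals the sum of the $G_w$ with $w_i\ge-m/p^{n-1}$. It is clearly contained in this sum. Conversely, for such a $w$ with $u<n$ we have $p^ut^w\in\Phi$, and
$$G_w=p^ut^w\Lambda+d(p^ut^w)\Lambda.$$
So $\mathsf L(m)$ is monomial. All weights lie in $p^{1-n}\mathbb Z^N$, so (7) gives $\mathsf L(m)^\perp=\mathsf L(-m-1)$.

*The module $\mathsf Z(0)$.* It is given by (6). If $w_i=0$, then $\Lambda^{(i)}$ is monomial, since $\epsilon\in\Lambda^{(i)}$ when $\epsilon$ is defined.

*The module $\mathsf Z(m)$ for $m\ge1$.* Lemma 2.1(i) holds for $A_i$, with the same proof. Together with (6), it shows that the part of weight $w$ is the image of $\sum_{j\ge0}p^j(S_j+w\wedge S_j)$, where
$$S_j=\begin{cases}\Lambda_{p^jw}&\text{if }p^jw_i>m,\\ \Lambda_{p^jw}\cap\Lambda^{(i)}&\text{if }p^jw_i=m,\\ 0&\text{if }p^jw_i<m.\end{cases}\tag{8}$$
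The terms with $p^jw_i>m$ are the monomial modules $\mathrm{Fil}_w^j$.

Suppose that $p^jw_i=m$. There is at most one such $j$, and the next term is $\mathrm{Fil}_w^{j+1}$. If $j<u$, that term is all of $\Lambda_w$. If $j\ge u$, the two terms add up to
$$p^j(S+w\wedge S),\qquad S=\Lambda^{(i)}+p\Lambda.$$
This module is monomial in each of the three possible cases.

1. If $w\in p\mathbb Z^N$, it equals $p^jS$.
2. Suppose that $w\notin p\mathbb Z^N$ and that $w_i/w_a$ is a $p$-adic unit. Then $\Lambda=\Lambda^{(i)}\oplus\epsilon\Lambda^{(i)}$. Since $w_a^{-1}\in\mathbb Z_p$, the module equals $p^j(\Lambda+w\wedge\Lambda)=\mathrm{Fil}^j_w$.
3. Suppose that $w\notin p\mathbb Z^N$ and that $p$ divides $w_i/w_a$. Then $i\ne a$ and $\epsilon\in\Lambda^{(i)}+p\Lambda$. So $S$ is spanned by $p\Lambda$ and the adapted monomials omitting $e_i$. Thus $S$ is monomial, and so is $w\wedge S$.

Finally, $\mathsf P(m)=\mathsf Z(m)^\perp$ is monomial. This also completes the proof of the assertions about $\perp$.

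**Step 4: the intersection is MCM.** Let $H_i$ be a monomial $i$-lattice localizing to $B_i$, and put $M=\bigcap_iH_i$. Inverting $[t_l]$ turns $H_l$ into $G$, so $M$ has the prescribed stalks in codimension at most one.

Put $T_l=[t_l]^{p^n}$. The ring $W_n(k[t_1,\dots,t_N])$ is finite over $W_n(k)[T_1,\dots,T_N]$. It therefore suffices to show that $M$ has a finite filtration whose quotients are finite free $k[T_1,\dots,T_N]$-modules.

Translating $w$ by $p^n\mathbb Z^N$ preserves the case distinction of Step 2, the number $u$ and the index $a$. It changes $\epsilon$ by an element of $p^n\Lambda\subset\mathrm{Fil}^n_w$. So multiplication by $T_l$ preserves the bases $(g_Q)$. Hence $G$ is a finite direct sum of modules
$$\Gamma=\bigoplus_{b\in\mathbb Z^N}(W/p^{n-u})\,T^bg_Q,$$
and each $H_i$ is the direct sum of its intersections with them.

For $l\ne i$, the element $T_l$ acts invertibly on $H_i$. So $H_i\cap\Gamma$ is spanned by the elements $p^{c_i(b_i)}T^bg_Q$, for a non-increasing function $c_i:\mathbb Z\to\{0,\dots,n-u\}$ that takes both extreme values. Thus $M\cap\Gamma$ is spanned by the elements $p^{\max_ic_i(b_i)}T^bg_Q$.

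For $0\le c<n-u$, let $\beta_i$ be the least integer with $c_i(\beta_i)\le c$. Then
$$\frac{M\cap p^c\Gamma}{M\cap p^{c+1}\Gamma}\cong\bigoplus_{b\ge\beta}k\,T^b,$$
which is free of rank one over $k[T_1,\dots,T_N]$. This proves Theorem D. ∎

**Remark 6.1 (the known cases).** For $B_i=\mathsf Z(m_i)$, the sheaf $\mathcal M(B)$ is the kernel in (2). To see this on $\mathbb A^N$, fix $i$ and a weight $w\ge0$. Consider the projection of $\Lambda$ that kills the $e_l$ with $l\ne i$ and $w_l=0$. It commutes with $w\wedge$, it fixes regular forms, and it carries the modules (8) to their analogues for $k[t_1,\dots,t_N]$. So a regular form that vanishes on $m_iE_i$ over $A_i$ vanishes on all of $m_iE_i$. Theorem D and Corollary C thus recover (2). They also show that the complex of Theorem A is concentrated in degree $0$ in that case.

The sheaves $\mathrm{fil}_DW_n\Omega^q$ of [KM] have stalks $\mathsf L(m_i)$ by definition. They are successive extensions of locally free sheaves [KM, §2.3], so they equal $\mathcal M(B)^q$ for $B_i=\mathsf L(m_i)$. For this choice, Theorem D and Grothendieck duality give [KM, Theorem 1.1].
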